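# No Dichotomy for Petri Net Synthesis: Finite Types of Nets Have the Full Power of NP

Claude

*Autonomous unpublished manuscript*

## Abstract

A *type of nets* $\tau$ is a transition system that prescribes how a single place may behave. Finite types describe elementary net systems, flip-flop nets, all other Boolean nets, and $b$-bounded P/T-nets. For fixed $\tau$, *synthesis* asks for a $\tau$-net whose state graph is a given transition system, and *feasibility* asks whether such a net exists. Feasibility has been classified for many finite types, and each of them has turned out to be polynomial or NP-complete.

We show that this pattern does not extend to all finite types. For every language $L$ in NP, we construct a finite type whose feasibility problem is polynomial-time Turing equivalent to $L$. The same holds for deciding the event state separation property, and constructing the net is equivalent to finding a witness for $L$.

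Unless P = NP, there are therefore finite types of infinitely many intermediate complexities, and no algorithm can tell the polynomial types from the NP-complete ones. There is also a type for which feasibility is in P while synthesis is equivalent to factoring integers.

## 1 Introduction

Badouel and Darondeau [4] made the class of admissible nets a parameter of Petri net synthesis, and the monograph [3] develops region theory at this level of generality. The complexity depends strongly on this parameter. Feasibility is NP-complete for elementary net systems [2] and polynomial for flip-flop nets [12], although the two types differ in a single interaction. Tredup and Rosenke [17] began a systematic classification and settled 120 Boolean types, of which 84 are NP-complete and 36 are polynomial. Later work treats further Boolean types [13, 15], Boolean state separation [16], and $b$-bounded nets with their group extensions [14]. These classifications proceed family by family, and each has only two outcomes. The general question behind them is whether one criterion tells, for every finite type, if synthesis is easy or hard.

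There is good reason to expect such a criterion. The places of a net correspond to *regions*, which are homomorphisms from the input into the type. Homomorphism problems for finite relational structures are polynomial or NP-complete, and a decidable condition says which [7, 18]. Ham and Jackson [9] showed that the hardness side carries over to problems that, like synthesis, ask for enough homomorphisms to separate all elements.

We prove that, unless P = NP, net synthesis has neither a dichotomy nor a decidable criterion. Up to polynomial-time Turing equivalence, the feasibility problems of finite types are exactly the problems in NP.

The proof exploits a feature that constraint satisfaction lacks: a feasible input must contain every behavior that no place can forbid. Our types have only weak means of forbidding. Apart from degenerate cases, a feasible input therefore contains all interleavings of four walks in a certain structure, and a place can compare these walks letter by letter. A place that detects a defect starts to count events modulo a prime. The input has to accommodate all values of these counters, so there are only polynomially many such regions, and we can list them. The regions that remain relevant describe computations of a fixed Turing machine.

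The closest results are the non-dichotomy theorems for extensions of constraint satisfaction by Feder and Vardi [8], Kun and Nešetřil [10], and Bodirsky and Grohe [6]. They use inequalities, guessed relations of higher arity, or infinite templates, none of which a finite type provides directly. From [8] we take the idea of encoding a computation so that a malformed grid makes the instance easy. Our linear equations for regions follow Schmitt [12], and our counting lemma is a relative of the fact that a fixed finite group receives only polynomially many homomorphisms, see [5].

Three longer proofs are postponed to Section 7.

## 2 Preliminary Notions

A *transition system* (TS) $A=(S,E,\delta,s_0)$ has finite sets of states and events, a partial function $\delta:S\times E\to S$, and an initial state from which every state is reachable. We write $s\xrightarrow{e}s'$ for $\delta(s,e)=s'$ and then call $e$ *enabled* at $s$. This extends to words, and a *run* is a word enabled at $s_0$. As in [17], a TS is *modest* if it has no loops, no parallel arcs and no unused events.

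A *finite type of nets* $\tau=(S_\tau,E_\tau,\delta_\tau)$ is a TS without an initial state. Its events are called *interactions*. A *$\tau$-net* has finite sets $P$ of places and $T$ of transitions, a flow function $f:P\times T\to E_\tau$, and an initial marking $P\to S_\tau$. A transition $e$ can fire at a marking $m$ if $\delta_\tau(m(q),f(q,e))$ is defined for all places $q$, and these values form the next marking. The reachable markings form the *state graph*.

*$\tau$-synthesis* is the task of computing, for a given TS $A$, a $\tau$-net with transition set $E$ whose state graph is isomorphic to $A$ with labels preserved, or of reporting that none exists. *$\tau$-feasibility* is its decision version.

A *region* $R=(sup,sig)$ of $A$ consists of maps $sup:S\to S_\tau$ and $sig:E\to E_\tau$ that send every arc $s\xrightarrow{e}s'$ to an arc $sup(s)\xrightarrow{sig(e)}sup(s')$ of $\tau$. It is determined by $sup(s_0)$ and $sig$. We call any such pair of an initial state and a signature a *candidate*. Whether a candidate extends to a region can be checked in polynomial time.

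An *SSP atom* is a pair of distinct states $s,s'$, and $R$ *solves* it if $sup(s)\ne sup(s')$. An *ESSP atom* is a pair $(e,s)$ where $e$ is not enabled at $s$. The region $R$ *solves* it, or *inhibits $e$ at $s$*, if $sig(e)$ is not enabled at $sup(s)$. The TS has the *state separation property* (SSP), respectively the *event state separation property* (ESSP), if all atoms of that kind are solvable.

**Lemma 1 ([3]).** *A TS $A$ is $\tau$-feasible if and only if it has the SSP and the ESSP. Any set of regions that solves all atoms is the set of places of a net for $A$, with flow $f(R,e)=sig(e)$ and initial marking $R\mapsto sup(s_0)$. Conversely, the places of a net for $A$ define regions that solve all atoms.*

In particular, feasibility and the ESSP are in NP for every finite type.

An *NP relation* is a polynomial-time decidable relation $V(x,\pi)$ on binary words in which $|\pi|$ is polynomially bounded in $|x|$. Its *search problem* is to find a witness $\pi$ for a given $x$, or to report that none exists.

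## 3 One Construction Yields a Type of Nets for Every Problem in NP

The main result is the following.

**Theorem 2.** *Let $V$ be an NP relation, given by a verifier with a polynomial time bound, and let $L=\{x\mid \exists\pi\, V(x,\pi)\}$. One can compute a finite type of nets $\tau$ with the following properties.*

1. *There is a polynomial-time many-one reduction from $L$ to $\tau$-feasibility and to the $\tau$-ESSP that produces only modest TSs.*
2. *For arbitrary TSs, $\tau$-feasibility and the $\tau$-ESSP are decidable in polynomial time with an oracle for $L$.*
3. *$\tau$-synthesis and the search problem of $V$ are polynomial-time Turing equivalent.*

This section constructs $\tau$ and reduces $L$ to it. Section 4 gives the opposite reduction, which has to cope with all inputs, including those that encode no computation.

Throughout, $k=4$, and a *block* is a word of length $k$. For words $w_1,\dots,w_k$ of equal length, the *interleaving* $\langle w_1,\dots,w_k\rangle$ consists of the block of their first letters, then the block of their second letters, and so on. The words $w_h$ are its *threads*.

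### 3.1 Tableaux, Names and Alarm Words

Let $M$ be a nondeterministic Turing machine with a single one-way infinite tape that guesses and verifies a witness. By the standard use of a clock, we may assume that all computations on $x$ halt after the same number $t(x)$ of steps. They end with the head on the first position and in one of the states *accept* and *reject*. The number $t(x)$ is polynomially bounded and is found by running any one computation. Witnesses and accepting computations can be converted into each other in polynomial time.

A *padded input* is a word $u=x\square\cdots\square$ of some length $n\ge1$, with zero or more blanks. The constraint system $\Phi_u$ has a variable for each *cell* $(r,j)\in\{1,\dots,n\}^2$. Its value describes tape position $j$ after $r-1$ steps. If the head is there, the value includes the state and the transition about to be taken. A halted machine repeats its configuration. Every value also contains an extra bit $\beta$.

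List the cells row by row, each row from right to left, so that $(n,1)$ comes last. The constraints are:

1. Every value is a legal description, and row 1 is an initial configuration on $u$.
2. Each cell of row $r+1$ is consistent with the at most three adjacent cells of row $r$.
3. The first cell of the list has $\beta=1$, and $\beta$ does not decrease from any cell to the next.
4. If $(n,1)$ has $\beta=1$, then it does not show the state *reject*.

By repeating cells, we give every constraint a *scope* of exactly $k$ cells and a $k$-ary relation. For each cell $v$, we add a constraint with scope $(v,v,v,v)$ whose relation demands four equal entries. It is vacuous in $\Phi_u$, but it will later synchronize different copies of $v$.

**Lemma 3.**

1. *If one cell is removed together with all constraints that contain it, the rest of $\Phi_u$ has a solution computable in polynomial time.*
2. *If $n\le t(x)$, then $\Phi_u$ has a solution computable in polynomial time.*
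3. *If $n>t(x)$, then $\Phi_u$ is satisfiable if and only if $x\in L$. Solutions and witnesses can be computed from each other in polynomial time.*

*Proof.* For 1, take the tableau of any computation, with $\beta=1$ before the removed cell and $\beta=0$ after it. For 2, take any computation and $\beta=1$ everywhere. The machine has not yet halted in row $n$. For 3, a solution describes a complete computation and has $\beta=1$ at $(n,1)$, so the computation accepts. Conversely, an accepting computation gives a solution. ∎

The *name* of the cell $v=(r,j)$ of $\Phi_u$ is the word
$$\nu(u,v)=\triangleright\ \gamma_1\cdots\gamma_n\ \triangleleft\ \blacktriangleleft,\qquad \gamma_l=(u_l,\,[l=r],\,[l=j],\,l\bmod 3),$$
where $[\cdot]$ is the truth value. Any three consecutive letters of a name are pairwise distinct. All names end with the same two letters, and no name is a suffix of another.

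Choose a large enough prime $p>3k$ and let $F=\mathbb Z_p$. Identify the letters of names with distinct elements of $F\setminus\{0,1\}$, and the values of cells with distinct elements of $F$. The interactions of our type are
$$I=\{0,1,2,3\}\times F\times F .$$
The components of $a\in I$ are its *color* $\mathrm{col}(a)$, its *token* $\mathrm{tok}(a)$ and its *value* $\mathrm{val}(a)$. We apply these maps to words letter by letter.

An interleaving $\langle w_1,\dots,w_k\rangle$ of words over $I$ is an *alarm word* if one of the following holds.

- **(A1)** Some $\Phi_u$ has a constraint with scope $(v_1,\dots,v_k)$ such that $\mathrm{tok}(w_h)=\nu(u,v_h)$ for all $h$, and the values of the last letters of $w_1,\dots,w_k$ violate this constraint.
- **(A2)** $\mathrm{tok}(w_1)=\mathrm{tok}(w_3)=\mathrm{tok}(w_4)=\nu\mu\gamma$ and $\mathrm{tok}(w_2)=\nu\mu\gamma'$. Here $\nu$ is a name, $\gamma\ne\gamma'$ are tokens, and both $\mu\gamma$ and $\mu\gamma'$ are prefixes of reversed names.

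Condition (A1) detects a violated constraint. Condition (A2) will detect a variable that carries two different names.

The alarm words form a regular language. Indeed, an automaton that reads four names in parallel can check that they carry the same $u$. From the relative positions of the marks, their contact with the borders, and the marked symbol of $u$, it can tell which of finitely many relations apply. For (A2), it suffices that names and reversed names are regular.

Colors play no role in alarm words, and values matter only in the last block. So there are a deterministic finite automaton $D$ over $F$, with state set $Q$ and initial state $d_0$, and a color-independent set $\mathit{Test}\subseteq Q\times I^k$ such that, for all $w\in I^*$ and $b\in I^k$,
$$wb\text{ ends with an alarm word}\iff (d_0\cdot \mathrm{tok}(w),\,b)\in \mathit{Test}.$$
The tokens $0$ and $1$ occur in no alarm word. We may therefore assume that they lead from every state of $D$ to $d_0$.

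### 3.2 The Type of Nets

The states of $\tau$ are all tuples $(a_1\cdots a_{2k};\,c,m,y,z)$ with

- a *window* $a_1\cdots a_{2k}\in I^{2k}$,
- a *control* $c\in\{c_0,\dots,c_{4k-1}\}\cup Q$, where the $c_j$ are new timer states,
- a *mode* $m\in\{\mathsf{off},\mathsf{on},\mathsf{alarm}\}$,
- two *counters* $y,z\in F$.

We call $(c,m,y,z)$ the *core*. An interaction $a\in I$ is enabled unless one of two guards applies:

- **(G1)** $(\mathrm{col}(a_1),\mathrm{col}(a_{k+1}),\mathrm{col}(a))$ is $(1,2,3)$ or $(3,2,1)$.
- **(G2)** $c=c_{2k}$, $m=\mathsf{on}$, $\mathrm{tok}(a_{k+1})=0$ and $\mathrm{tok}(a)=1$.

If $a$ is enabled, the window becomes $a_2\cdots a_{2k}a$, and the core is updated as follows, always using the old state.

- The control moves from $c_j$ to $c_{j+1}$, from $c_{4k-1}$ to $d_0$, and from $d\in Q$ to $d\cdot\mathrm{tok}(a_1)$.
- The mode becomes $\mathsf{alarm}$ if $m=\mathsf{on}$ and $(c,a_1\cdots a_k)\in\mathit{Test}$. Otherwise it stays the same.
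- The counter $y$ increases by $\mathrm{tok}(a_1)$.
- The counter $z$ increases by $\mathrm{val}(a_1)$ if $m=\mathsf{alarm}$. Otherwise it stays the same.

This completes the construction of $\tau$, and every step of it is effective.

Guard (G1) relates letters at distance $k$, so it restricts each thread of an interleaving separately. Guard (G2) can apply only after at most $2k$ steps, and it supplies the atoms whose solvability depends on $L$. The core reads only the older half of the window, so *during the first $k$ steps it does not depend on the interactions that are executed*.

**Lemma 4.** *Let $w\in I^*$ be enabled at a state of $\tau$ with mode $\mathsf{on}$ and control $c_j$, where $j\le 2k$.*

1. *If $w$ leads to mode $\mathsf{alarm}$, then some factor of $w$ is an alarm word.*
2. *If $w$ contains an alarm word with at least $2k$ letters before it and at least $k+1$ letters after it, then $w$ leads to mode $\mathsf{alarm}$.*

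*Proof.* The first $4k-j$ steps cannot raise the alarm. After $t\ge4k-j$ steps, the window holds the letters $t-2k+1,\dots,t$ of $w$, and $D$ has read the tokens of the letters $2k-j+1,\dots,t-2k$. So the test in the next step succeeds exactly if the factor from position $2k-j+1$ to position $t-k$ ends with an alarm word. Both claims follow from $1\le 2k-j+1\le 2k+1$. ∎

For a region $R$, we write $\mathrm{tok}_R=\mathrm{tok}\circ sig$ and $\mathrm{val}_R=\mathrm{val}\circ sig$.

### 3.3 Details of the Reduction

Given $x$, let $u$ be its padding to length $n=\max(|x|,t(x)+1)$. For every cell $v$, take a *path* $P_v$, which is a word of $n+3$ fresh, pairwise distinct events. Assign tokens to these events so that $\mathrm{tok}(P_v)=\nu(u,v)$. Add two events $o$ and $g$ with tokens $0$ and $1$.

Let $\Delta_x$ consist of all triples of events with two equal entries, and all triples of consecutive events of a path, read in either direction.

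The TS $A_x$ is the reachable part of the following system.

- Its states are the tuples $(e_1\cdots e_{2k};\,c,y,\ell)$ of a window of events, a control $c$, and $y,\ell\in F$.
- Its initial state is $(o^{2k};\,c_0,0,0)$.
- An event $e$ is enabled unless $(e_1,e_{k+1},e)\notin\Delta_x$ or $(c,e_{k+1},e)=(c_{2k},o,g)$.
- Firing $e$ updates the window, $c$ and $y$ as in $\tau$, and increases $\ell$ by one.

As $k$ and $\tau$ are fixed, $A_x$ is computable in polynomial time. It is modest: every step changes $\ell$, the window records the last event, and all events are enabled initially.

Let $s_{key}$ be the state reached by $o^{2k}$. The event $g$ is not enabled there. The next two lemmas are proved in Section 7.

**Lemma 5.** *If a region $R$ of $A_x$ inhibits $g$ at $s_{key}$, then assigning to each cell $v$ the value $\mathrm{val}_R$ of the last event of $P_v$ solves $\Phi_u$.*

**Lemma 6.** *If $\Phi_u$ is satisfiable, then $A_x$ is $\tau$-feasible.*

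Together with Lemmas 1 and 3, they give
$$x\in L\ \Rightarrow\ A_x\text{ is feasible}\ \Rightarrow\ A_x\text{ has the ESSP}\ \Rightarrow\ x\in L .$$
This proves Theorem 2.1. Moreover, some place of any net for $A_x$ inhibits $g$ at $s_{key}$, and Lemma 5 extracts a witness from that place. This proves one direction of Theorem 2.3.

## 4 Net Synthesis by Enumerating Regions

Now let $A=(S,E,\delta,s_0)$ be an arbitrary TS. We describe a polynomially long list of candidates that contains a solving region for every solvable atom, provided that $A$ has the ESSP.

### 4.1 Windows and Walks

Add *dummy* letters $\bot_1,\dots,\bot_{2k}$ to $E$. A region extends its signature to them by mapping $\bot_j$ to the $j$-th window entry of $sup(s_0)$. The *window* of a run $w$ consists of the last $2k$ letters of $\bot_1\cdots\bot_{2k}w$. After $w$, the window of any region is the image of this word under $sig$.

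Fix a shortest run $w_s$ to each state $s$. Take the least equivalence on events and dummies that, for every arc $s\xrightarrow{e}s'$, identifies the windows of $w_se$ and $w_{s'}$ letter by letter. Let $X$ be its set of *classes*. The signature of every region is constant on classes. By induction, all runs to $s$ have the same window $\mathrm{win}(s)\in X^{2k}$ up to equivalence.

The *triple* of a state $s$ and an event $e$ is $(\mathrm{win}(s)_1,\mathrm{win}(s)_{k+1},[e])$. Let $\Delta\subseteq X^3$ consist of

- all triples with two equal entries,
- the triples of all arcs of $A$, and their reversals.

A *walk* is a nonempty word over $E$ in which the classes of any three consecutive letters form a triple of $\Delta$. Whenever an interleaving is a factor of a run, its threads are walks.

The *core atoms* are the SSP atoms $(s,s')$ with $\mathrm{win}(s)=\mathrm{win}(s')$ and the ESSP atoms whose triple lies in $\Delta$. A region or candidate is *colorless* if all its colors, including those of the dummies, are $0$.

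**Lemma 7.** *Every atom that is not a core atom is solved by a region computable in polynomial time. A region can solve a core ESSP atom only through (G2). Every solvable core atom is solved by a colorless region.*

*Proof.* Give all classes token and value $0$, and consider supports of the form
$$sup(s)=(sig(\mathrm{win}(s));\,d_0,\mathsf{off},0,0).$$
Any coloring of $X$ under which (G1) blocks no arc then defines a region. To separate two different windows, color one suitable class with $1$ and all others with $0$. For a triple outside $\Delta$, color its three distinct classes with $1,2,3$ and all others with $0$. This blocks no arc and solves the ESSP atom.

If a region inhibits an event through (G1), the corresponding triple has three distinct entries, and neither it nor its reversal is the triple of an arc. So it lies outside $\Delta$.

Finally, setting all colors of a region to $0$ yields a region with the same cores. It solves the same core atoms. ∎

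Call a run *settled* if it is longer than $2k$ and ends with two equal blocks.

**Lemma 8.** *Let $A$ have the ESSP. Every run of length at least $k$ extends to a settled run. Let $w$ be a settled run and let $w_1,\dots,w_k$ be walks of equal length whose interleaving has first block $b$ and last block $b'$. Then $w\,b\,\langle w_1,\dots,w_k\rangle\,b'$ is a settled run.*

*Proof.* Suppose that a run leads to $s$, and that $e$ is not enabled at $s$ although the triple of $s$ and $e$ lies in $\Delta$. By the ESSP and Lemma 7, some region inhibits $e$ at $s$ through (G2). Then the run has length at most $2k$, and $[e]\ne\mathrm{win}(s)_{k+1}$.

Consequently, it is always possible to repeat the event that was fired $k$ steps earlier. Repeating the last block twice gives a settled run. Also, after more than $2k$ steps, every event whose triple lies in $\Delta$ is enabled. In $w\,b\,\langle w_1,\dots,w_k\rangle\,b'$, each triple met after $w$ has two equal entries or comes from one of the walks. ∎

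### 4.2 Counting Signatures

For a state $s$, let $W_s$ be the set of maps $f:E\to F$ for which there is an $F$-valued map $\varphi$ on the states reachable from $s$ such that
$$\varphi(s'')=\varphi(s')+f(e)\quad\text{for all arcs } s'\xrightarrow{e}s''\text{ among these states.}$$
This is a vector space, and Gaussian elimination computes a basis.

**Lemma 9.**

1. *Every region $R$ satisfies $\mathrm{tok}_R\in W_s$. If $R$ has mode $\mathsf{alarm}$ at $s$, then also $\mathrm{val}_R\in W_s$.*
2. *If $A$ has the ESSP and $s$ is reached by a run of length at least $k$, then $|W_s|\le|S|$.*

*Proof.* For the first claim of 1, let $\varphi$ be $y$ plus the sum of the tokens in the window. For the second, let $\varphi$ be $z$ plus the sum of the values in the window, and recall that the alarm is permanent.

For 2, extend the run to a settled run ending in $s'$. Let a word $w$ lead from $s'$ to $s''$, and let $|w|_e$ count the occurrences of $e$ in $w$. The linear form
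$$f\mapsto\sum_{e\in E}|w|_e\,f(e)=\varphi(s'')-\varphi(s')$$
on $W_s$ depends only on $s''$. By Lemma 8, applied to walks of length one, every concatenation of words $e^{3k}$ with $e\in E$ is enabled at $s'$. Since $3k$ is invertible in $F$, every linear form on $W_s$ arises from some state $s''$. So the dual space of $W_s$ has at most $|S|$ elements, and so does $W_s$. ∎

Let $\mathcal W$ be the union of all $W_s$ with $|W_s|\le|S|$. It has at most $|S|^2$ elements and can be listed in polynomial time.

Lemma 9 accounts for the regions that raise the alarm. For the others we need the oracle. Given tokens $\mathit{tok}:X\to F$, call values $\mathit{val}:X\to F$ *quiet* if no interleaving of $k$ walks becomes an alarm word under $\mathit{tok}$ and $\mathit{val}$. The next lemma is proved in Section 7.

**Lemma 10.** *Given $A$ and $\mathit{tok}$, the existence of quiet values is decidable in polynomial time with an oracle for $L$. With an oracle for the search problem of $V$, quiet values can be computed in polynomial time whenever they exist.*

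### 4.3 The Algorithm

The algorithm collects the following candidates and keeps those that extend to regions.

1. The regions of Lemma 7 for all atoms that are not core atoms.
2. All colorless candidates whose signature is constant on classes and equals $(0,0,0)$, except on the classes of dummies and at most one further class.
3. All colorless candidates whose tokens on $E$ and whose values on $E$ both lie in $\mathcal W$.
4. For each $\mathit{tok}:X\to F$ that induces an element of $\mathcal W$ on $E$, one quiet map $\mathit{val}$, if there is one. It yields the candidates with signature $(0,\mathit{tok},\mathit{val})$ on events and dummies, and any initial core with mode $\mathsf{on}$ and control $c_j$, $j\le2k$.

The list has polynomial length, since $\tau$ is fixed and there are only $2k$ dummies. Candidates from step 4 are used only for ESSP atoms.

An oracle for $L$ reveals only that quiet values exist, but this is enough for deciding. By Lemma 4.1, a candidate from step 4 never raises the alarm along a run. So its mode and $z$ are constant, and its windows are consistent because its signature is constant on classes. It is thus a region exactly if its control and $y$ are consistent along all arcs and (G2) blocks no arc. These conditions, and the ESSP atoms that it solves, depend only on $\mathit{tok}$ and the initial core.

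**Lemma 11.** *If $A$ has the ESSP, then every solvable atom is solved by a listed region.*

*Proof.* By Lemma 7, it suffices to consider a core atom $\alpha$ and a colorless region $R$ that solves it.

*Case 1: No run has length $k$.* The core of $R$ after a run then depends only on $sup(s_0)$ and the length of the run. Change the signature to $(0,0,0)$ on every class that contains no dummy, except for $[e]$ if $\alpha=(e,s)$. Adjust the windows accordingly. All cores stay the same. Guard (G2) blocks no arc, because the entry $a_{k+1}$ always comes from a dummy and no token was changed to $1$. The resulting region solves $\alpha$ and is listed in step 2.

In the remaining cases, some run has length $k$. Lemma 9 then gives $\mathrm{tok}_R\in\mathcal W$ and $0\in\mathcal W$.

*Case 2: $R$ has mode $\mathsf{alarm}$ at some state.* It then has this mode after some run of length at least $k$. Indeed, an alarm after a shorter run is present after all runs of the same length, and hence after every run of length $k$. Lemma 9 gives $\mathrm{val}_R\in\mathcal W$, so $R$ is listed in step 3.

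*Case 3: $R$ never has mode $\mathsf{alarm}$, and $\alpha$ is an SSP atom.* The mode and $z$ are constant, and the two states have equal windows. So $R$ separates them by the control or by $y$. Setting the mode to $\mathsf{off}$ and all values to $0$ yields a region that still separates them and is listed in step 3.

*Case 4: $R$ never has mode $\mathsf{alarm}$, and $\alpha$ is an ESSP atom.* Then $R$ solves $\alpha$ through (G2), so it starts with mode $\mathsf{on}$ and a control $c_j$, $j\le2k$. Suppose that its values are not quiet for its tokens. By Lemma 8, some run contains an interleaving that $R$ maps to an alarm word, with at least $2k$ letters before it and, after a further extension, at least $k+1$ letters after it. By Lemma 4.2, $R$ raises the alarm, a contradiction.

So quiet values exist for the tokens of $R$, and step 4 lists a candidate with the same tokens and the same initial core as $R$. As explained before the lemma, this candidate is a region and solves $\alpha$. ∎

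The algorithm declares $A$ feasible if the listed regions solve all atoms, and it declares the ESSP if they solve all ESSP atoms. A positive answer is correct because only regions are used. By Lemma 11, every positive instance receives a positive answer. This proves Theorem 2.2.

With a search oracle, all listed regions are explicit, and Lemma 1 turns them into a net. This completes the proof of Theorem 2.3.

## 5 Intermediate Types and the Undecidability of the Classification

**Corollary 12.** *If $\mathrm P\ne\mathrm{NP}$, there are infinitely many finite types whose feasibility problems are neither in P nor NP-hard, and are pairwise inequivalent under polynomial-time Turing reductions. The same holds for the ESSP.*

*Proof.* Ladner [11] proved that for every decidable $B\notin\mathrm P$ there is a decidable $B'\notin\mathrm P$ such that $B'$ many-one reduces to $B$ in polynomial time, while $B$ has no polynomial-time Turing reduction to $B'$. Starting from SAT, this gives an infinite strictly descending chain in $\mathrm{NP}\setminus\mathrm P$. Apply Theorem 2 to the members below SAT. ∎

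**Corollary 13.** *If $\mathrm P\ne\mathrm{NP}$, it is undecidable whether a given finite type has a polynomial feasibility problem. This remains true under the promise that the problem is either polynomial or NP-complete.*

*Proof.* For a Turing machine $Z$, let $L_Z$ be the set of satisfiable formulas $\psi$ such that $Z$ halts on the empty input within $|\psi|$ steps. A verifier for $L_Z$ is computable from $Z$, and hence so is the type $\tau_Z$ of Theorem 2.

If $Z$ does not halt, then $L_Z$ is empty and $\tau_Z$-feasibility is in P. If $Z$ halts, then $L_Z$ differs from SAT on finitely many formulas, and $\tau_Z$-feasibility is NP-complete. Telling the two cases apart would decide the halting problem. ∎

**Corollary 14.** *There is a finite type whose feasibility problem is polynomial-time Turing equivalent to graph isomorphism. There is a finite type whose feasibility problem is in P and whose synthesis problem is polynomial-time Turing equivalent to integer factoring.*

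*Proof.* The first claim is an instance of Theorem 2. For the second, let $V(x,\pi)$ state that $\pi$ is the prime factorization of the positive integer $x$. This is an NP relation because primality is in P [1], and every positive integer has a witness. ∎

## 6 Conclusion

Finite types of nets realize every polynomial-time Turing degree in NP. Unless P = NP, the known classifications into polynomial and NP-complete types therefore cannot be extended to all finite types, and a general criterion must restrict the types it covers. Unless factoring is easy, an efficient feasibility test does not even guarantee efficient synthesis.

Our types are large, and they have no interaction $\mathsf{nop}$ by which a place ignores a transition. The proof depends on the latter, since all places must agree on which letters belong to the same thread. It remains open whether the finite types that contain $\mathsf{nop}$ obey a dichotomy, and how few states a type of intermediate complexity can have.

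## 7 Technical Proofs from Sections 3 and 4

**Proof of Lemma 5.** The window of $R$ at $s_{key}$ consists of $2k$ copies of $sig(o)$, so (G1) does not apply there. Hence (G2) does. This means that $R$ has control $c_{2k}$ and mode $\mathsf{on}$ at $s_{key}$, and that $\mathrm{tok}_R(o)=0$ and $\mathrm{tok}_R(g)=1$. Going back along $o^{2k}$, we see that $R$ starts with control $c_0$ and mode $\mathsf{on}$.

Let $s=(o^{2k};\,d_0,0,4k)$ be the state reached by $o^{4k}$. The token $0$ occurs in no alarm word, so $R$ has mode $\mathsf{on}$ at $s$ by Lemma 4.1.

*Closing cycles.* Let $w$ be enabled at $s$ and end with two equal blocks. Choose $j\in\{0,\dots,p-1\}$ such that the tokens of $wg^{2kj}$ sum to $0$ in $F$. Then choose $r>2k$ such that $p$ divides the length of
$$\hat w=w\,g^{2kj}\,o^{r}.$$
Every triple met after $w$ has two equal entries, and the control stays in $Q$. So $\hat w$ is enabled at $s$. It restores the window, $y$ and $\ell$, and the last token read by $D$ is $0$. Hence $\hat w$ leads from $s$ back to $s$.

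*The tokens of $R$.* The region has the same window and the same counter $y$ at both ends of this cycle. So the $R$-tokens of $\hat w$ also sum to $0$. For $w=e^{2k}$, this gives
$$2k\,(\mathrm{tok}_R(e)+j)=0=2k\,(\mathrm{tok}(e)+j).$$
Thus $\mathrm{tok}_R(e)=\mathrm{tok}(e)$ for every event $e$.

*The values of $R$.* Suppose that the assignment in the lemma violates a constraint with scope $(v_1,\dots,v_k)$. Then $R$ maps $\langle P_{v_1},\dots,P_{v_k}\rangle$ to an alarm word of kind (A1). Let $b$ and $b'$ be its first and last block. The word
$$w=b\,\langle P_{v_1},\dots,P_{v_k}\rangle\,b'$$
is enabled at $s$ and ends with two equal blocks. By Lemma 4.2, $R$ has mode $\mathsf{alarm}$ after the run $o^{4k}\hat w$. But this run ends in $s$, where the mode is $\mathsf{on}$, a contradiction. ∎

**Proof of Lemma 6.** We use three kinds of regions. In each, the window of $sup(s)$ is the image of the window of $s$ under $sig$, so it suffices to specify the signature and the core.

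*Color regions.* Use tokens and values $0$ and the constant core $(d_0,\mathsf{off},0,0)$. Coloring one event with $1$ and all others with $0$ gives a region, and these regions separate all states with different windows. Coloring the entries of a triple outside $\Delta_x$ with $1,2,3$ and all other events with $0$ also gives a region, because $\Delta_x$ is closed under reversal. These regions solve all ESSP atoms whose triple lies outside $\Delta_x$.

*The length region.* Give every event the signature $(0,1,0)$, and use the core $(d_0,\mathsf{off},\ell,0)$. This region separates all states that differ in $\ell$.

*The key region.* Fix a solution of $\Phi_u$. Let $\mathrm{val}(e)$ be the value of the cell $v$ if $e$ is the last event of $P_v$, and $0$ otherwise. Put $sig(e)=(0,\mathrm{tok}(e),\mathrm{val}(e))$ and use the core $(c,\mathsf{on},y,0)$.

If this is a region, it separates all states that differ in $c$ or $y$, and it solves the remaining ESSP atoms through (G2). Neither guard blocks an arc of $A_x$. By Lemma 4.1, it therefore remains to show that no factor $\langle w_1,\dots,w_k\rangle$ of a run is mapped to an alarm word.

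In each thread of such a factor, any three consecutive events form a triple of $\Delta_x$. We use the following observation. If a factor of a thread has length at least three, and any three consecutive events in it have pairwise distinct tokens, then it is a factor of a path or of a reversed path. Indeed, each of its triples lies on a path, and overlapping triples lie on the same path in the same direction. In particular, a factor of a thread whose tokens spell a name is a whole path $P_v$, and that name is $\nu(u,v)$.

In case (A1), the threads are thus the paths of the cells in the scope of a constraint of $\Phi_u$. Their last values satisfy this constraint, a contradiction.

In case (A2), both $w_1$ and $w_2$ begin with the path $P_v$ whose name is $\nu$. We have $|\mu|\ge2$, because all reversed names start with $\blacktriangleleft\,\triangleleft$. Let $e',e$ be the last two events of $P_v$, and let $e''$ follow them in $w_1$ or $w_2$. The tokens of $(e',e,e'')$ are $(\triangleleft,\blacktriangleleft,\blacktriangleleft)$. This triple lies on no path, so it has two equal entries, which forces $e''=e$.

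By the observation, the rest of each of the two threads, starting at $e''$, is a prefix of the reversal of $P_v$. These two prefixes have the same length. Hence $\gamma=\gamma'$, a contradiction. ∎

**Proof of Lemma 10.** Walks are recognized by an automaton of polynomial size that remembers the last two events.

First test whether some interleaving of walks satisfies (A2). This condition is regular and depends only on the tokens, so the test is a reachability problem in a product automaton of polynomial size. If it succeeds, no quiet values exist. Assume from now on that it fails.

A *route* is a walk whose tokens spell a name. We say that the class of its last event *carries* this name.

We claim that each class carries at most one name. Suppose that routes $\rho$ and $\rho'$ with different names end in the same class, and write $\overleftarrow{\rho}$ for the reversal of $\rho$. Then $\rho\overleftarrow{\rho}$ and $\rho\overleftarrow{\rho'}$ are walks: the two triples at the junction have two equal entries, and $\Delta$ is closed under reversal. Neither name is a suffix of the other, so the token words of these walks differ at a position present in both. Cut both walks after the first such position. Using the first one as threads 1, 3 and 4 and the second one as thread 2 gives (A2), a contradiction.

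For each class, breadth-first search finds a shortest route ending in it, if there is one. So we can compute all carried names, and they have polynomial length. For a padded input $u$, let $C_u$ be the set of cells $v$ such that some class carries $\nu(u,v)$. At most $|X|$ of these sets are nonempty, and different $u$ involve disjoint sets of classes.

Routes for cells of the same $\Phi_u$ have equal length, so any $k$ of them can be interleaved. By (A1), a map $\mathit{val}$ is therefore quiet if and only if both of the following hold:

1. Classes that carry the same name have the same value. This comes from the constraints with scope $(v,v,v,v)$.
2. For each $u$, the resulting assignment on $C_u$ satisfies all constraints of $\Phi_u$ whose scope lies in $C_u$.

If $C_u$ misses a cell, Lemma 3.1 supplies such an assignment. If $C_u$ contains all cells, we need a solution of $\Phi_u$. Lemma 3.2 supplies one if $|u|\le t(x)$, where $x$ is $u$ without its blanks. Otherwise, by Lemma 3.3, a solution exists exactly if $x\in L$, and it can be computed from a witness for $x$. Classes that carry no name may receive any value. ∎
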